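\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Question}{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title[Non-free Lie algebras of cohomological dimension one]{Non-free Lie algebras of cohomological dimension one in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourbaki asked whether a Lie algebra of cohomological dimension one must be free. Mikhalev, Umirbaev and Zolotykh gave a counterexample in odd characteristic in 1994, leaving characteristic two open. We show that the answer is negative there as well. Over any field of positive characteristic, and for each $m\geq 1$, we give a Lie algebra which needs $m+2$ generators, although its enveloping algebra is free on two generators and all of its $m$-generated subalgebras are free. The examples arise by adding $p$th powers of commutators to the generators of a free Lie algebra of rank two, and we classify the algebras obtained in this way.
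\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\kk$ is an arbitrary field of characteristic $p>0$. The cohomological dimension of a Lie algebra $L$ over $\kk$ is the projective dimension of the trivial $U(L)$-module. It equals one when $L$ is non-zero and free. For groups the converse is the theorem of Stallings and Swan, and Bourbaki asked whether the converse also holds for Lie algebras \cite[Ch.~II, \S 2, footnote to Exercise~9]{Bo}.

Fel'dman proved that it does for algebras with two generators \cite{Fe}. Mikhalev, Umirbaev and Zolotykh then found, for $p>2$, a non-free Lie algebra with three generators whose enveloping algebra is free associative \cite{MUZ}; see also \cite{RU, Us}. The case $p=2$ is recorded as open by Zusmanovich \cite[\S 1]{Zu} and, in July 2026, by Kuanyshov \cite[\S 2]{Ku}. We settle that case here. We also show that, for every $p$, the rank of $U(L)$ places no bound on the number of generators of $L$. Our method has no bearing on characteristic zero.

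We follow the strategy which Topley used against the non-restricted form of the first Kac--Weisfeiler conjecture \cite{To}. If $N$ is a Lie algebra and $n\in N$, then $(\ad n)^{p^j}$ may be an outer derivation of $N$, but it is induced by the element $n^{p^j}$ of $U(N)$. Adding such a derivation to $D$ can therefore change the semidirect product $N\rtimes \kk D$ without changing its enveloping algebra, and one looks for an invariant which detects the change. In \cite{To} the algebras are finite dimensional and the invariant is the index. For us $N\rtimes \kk D$ is a free Lie algebra and the invariant is the minimal number of generators.

For $m\geq 1$ let $L_m$ be the Lie algebra with generators $s,y_0,\dots,y_m$ and relations
\begin{equation}\label{pres}
y_{i+1}=[s,y_i]-\sum_{j=1}^m(\ad y_j)^{p^j}(y_i),\qquad 0\leq i<m.
\end{equation}

\begin{TheoremA}
For every field $\kk$ of characteristic $p>0$ and every $m\geq 1$:
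\begin{enumerate}
\item[i)] $U(L_m)$ is a free associative algebra of rank two, and $L_m$ has cohomological dimension one;
\item[ii)] the minimal number of generators of $L_m$ is $m+2$, and $L_m$ is not free;
\item[iii)] every subalgebra of $L_m$ generated by at most $m$ elements is free.
\end{enumerate}
\end{TheoremA}

\noindent In characteristic two the smallest of these counterexamples is
\begin{equation}\label{small}
L_1=\langle\, s,y,z \mid z+[s,y]+[z,[z,y]]=0\,\rangle .
\end{equation}
By Fel'dman's theorem no counterexample has fewer generators. For odd $p$ the algebra $L_1$ is, up to signs and notation, the example of \cite{MUZ}, and it was known to need three generators \cite{RU}. So for $m=1$ our contribution is a proof of non-freeness which covers $p=2$.

The $L_m$ belong to a much larger family. Let $A=\kk\langle x,y\rangle$, let $V=\kk x\oplus\kk y$, and let $F\subseteq A$ be the free Lie algebra generated by $V$, so that $A=U(F)$. Write $F'=[F,F]$ and let $\overline{F'}\subseteq A$ be the span of all $f^{p^j}$ with $f\in F'$ and $j\geq 0$. For a linear map $\theta:V\to\overline{F'}$ put
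$$F_\theta=F'\oplus\{v+\theta(v)\mid v\in V\}.$$
The group $\GL(V)$ acts on $A$ by automorphisms, preserving $F'$ and $\overline{F'}$.

\begin{TheoremB}
Each $F_\theta$ is a Lie algebra with $U(F_\theta)\cong A$. We have $F_\theta\cong F_\eta$ if and only if there is $g\in\GL(V)$ with $g\theta(v)-\eta(gv)\in F'$ for all $v\in V$. In particular:
\begin{enumerate}
\item[i)] $F_\theta$ is free if and only if $\theta(V)\subseteq F'$;
\item[ii)] as $\phi$ ranges over the polynomials $T^p+T^{p^2}+\sum_{j\geq 3}c_jT^{p^j}$ in $\kk[T]$, the Lie algebras
$$\langle\, s,y,z\mid z=[s,y]-\phi(\ad z)(y)\,\rangle$$
have cohomological dimension one, are not free, and are pairwise non-isomorphic.
\end{enumerate}
\end{TheoremB}

\begin{Question}\leavevmode
\begin{enumerate}
\item[i)] What is the minimal number of generators of $F_\theta$ for general $\theta$?
\item[ii)] Does the free product of $L_m$ and $L_n$ need $m+n+4$ generators, as the analogue of Grushko's theorem would predict?
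\end{enumerate}
\end{Question}

\noindent{\bf Attribution.} Shifts by $p$th powers also underlie the examples of \cite{MUZ, RU, SU}. The reduction of leading terms in Section~\ref{count} adapts the method of Shirshov \cite{Sh}, and Lemma~\ref{weak} is a case of Cohn's weak algorithm \cite[Ch.~2]{Co}.

\section{Lie algebras with free enveloping algebras}

We begin by extending the construction of \cite[\S 2]{To}. We use repeatedly that $\ad(a^{p^j})=(\ad a)^{p^j}$ in any associative $\kk$-algebra. For an ideal $N$ of a Lie algebra $L$, let $\overline N\subseteq U(L)$ be the span of all $n^{p^j}$ with $n\in N$ and $j\geq 0$.

\begin{Lemma}\label{brackets}
We have $[\overline N,\,L+\overline N]\subseteq N$.
\end{Lemma}
\begin{proof}
Let $n\in N$ and $q=p^j$. For $b\in L$ we have $[n^q,b]=(\ad n)^q(b)\in N$. In particular $[N,\overline N]\subseteq N$. Hence for $b\in\overline N$ we have $[n^q,b]=(\ad n)^{q-1}([n,b])\in N$.
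\end{proof}

The injectivity argument in \cite{To} uses Gelfand--Kirillov dimension, which is infinite for our algebras, so we argue with bases.

\begin{Proposition}\label{shift}
Suppose that $L=N\oplus W$ as a vector space, with $[L,L]\subseteq N$, and let $\theta:W\to\overline N$ be linear. Then
$$L_\theta=N\oplus\{w+\theta(w)\mid w\in W\}$$
is a Lie subalgebra of $U(L)$, and its inclusion extends to an isomorphism $U(L_\theta)\to U(L)$.
\end{Proposition}
\begin{proof}
Lemma~\ref{brackets} gives $[L_\theta,L_\theta]\subseteq N$, so $L_\theta$ is a subalgebra. Fix an ordered basis $(w_i)$ of $W$. By the PBW theorem $U(L)$ is a free left $U(N)$-module on the ordered monomials in the $w_i$. Let $U_r$ be the submodule generated by the monomials of length at most $r$. Since $[L,L]\subseteq N$, we have $U_rU_{r'}\subseteq U_{r+r'}$.

Now $\theta(W)\subseteq U_0$. So an ordered monomial of length $r$ in the elements $w_i+\theta(w_i)$ agrees modulo $U_{r-1}$ with the corresponding monomial in the $w_i$. The new monomials are therefore also a $U(N)$-basis of $U(L)$. Thus the $U(N)$-linear map $U(L_\theta)\to U(L)$ takes a basis to a basis.
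\end{proof}

Taking $L=F$, $N=F'$ and $W=V$ gives $U(F_\theta)\cong A$. From now on we write $y_i=(\ad x)^i(y)\in F$ for $i\geq 0$; the next lemma reconciles this with the notation of \eqref{pres}. A \emph{$p$-polynomial} is a linear combination of the powers $T^{p^j}$, $j\geq 0$.

\begin{Lemma}\label{presentation}
Let $\phi_1,\dots,\phi_m$ be $p$-polynomials, and define $\theta$ by $\theta(x)=\sum_{j=1}^m\phi_j(y_j)$ and $\theta(y)=0$. Then $F_\theta$ is generated by $s=x+\theta(x)$ and $y_0,\dots,y_m$, with defining relations
$$y_{i+1}=[s,y_i]-\sum_{j=1}^m\phi_j(\ad y_j)(y_i),\qquad 0\leq i<m.$$
\end{Lemma}
\begin{proof}
Let $M$ be the Lie algebra with this presentation on symbols $S,Y_0,\dots,Y_m$. Then $U(M)$ is the associative algebra with the same presentation. Put $X=S-\sum_j\phi_j(Y_j)$. The elements $X,Y_0,\dots,Y_m$ are another free basis of $\kk\langle S,Y_0,\dots,Y_m\rangle$, and in this basis the relations read $Y_{i+1}=[X,Y_i]$. Hence $S\mapsto s$, $Y_i\mapsto y_i$ defines an isomorphism $U(M)\to A$.

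This map embeds $M$ in $F_\theta$, and $U(M)\to U(F_\theta)$ is surjective by Proposition~\ref{shift}. The PBW theorem now forces the image of $M$ to be all of $F_\theta$.
\end{proof}

\section{Counting generators}\label{count}

Fix $m\geq 1$. Put $K=F'\oplus\kk y$ and
$$t_n=\sum_{j=1}^n y_j^{p^j}\qquad(0\leq n\leq m),$$
so that $t_0=0$. By Lemma~\ref{presentation} we may identify
$$L_m=K\oplus\kk(x+t_m)\subseteq A.$$

The ideal $K$ of $F$ is freely generated by $y_0,y_1,y_2,\dots$, by Lazard's elimination theorem \cite[Ch.~II, \S 2, no.~9]{Bo}. So $B=U(K)\subseteq A$ is the free associative algebra on the $y_i$. We grade $A$ by $\deg x=0$ and $\deg y=1$. Then $B$ and $K$ are graded, every $y_i$ has degree one, and $K$ has no component of degree zero. For $a\neq 0$ we write $a^+$ for the top homogeneous component of $a$ and $\deg a$ for its degree, and we set $\deg 0=0$.

\begin{Lemma}\label{weak}
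Let $b_1,\dots,b_r\in B$ be homogeneous, with $0<\deg b_1\leq\dots\leq\deg b_r$. If no $b_i$ lies in $\sum_{j<i}Bb_j$, then $b_1,\dots,b_r$ freely generate a free associative algebra.
\end{Lemma}
\begin{proof}
Suppose not, and take a non-zero polynomial of least degree which vanishes at $b_1,\dots,b_r$. It has no constant term. Collecting its monomials by their last letter gives $\sum_j c_jb_j=0$, where the $c_j\in B$ are not all zero by minimality. Passing to a homogeneous component, we may assume that all non-zero terms $c_jb_j$ are homogeneous of the same degree.

Let $i$ be the largest index with $c_i\neq0$, and let $w$ be a word occurring in $c_i$. Every non-zero $c_j$ has degree at least the length of $w$. Keep only the words which begin with $w$, and delete this prefix from them. The result is an equation $\lambda b_i+\sum_{j<i}c_j'b_j=0$ with $0\neq\lambda\in\kk$, contrary to the hypothesis.
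\end{proof}

\begin{Lemma}\label{pbw}
Let $T$ be a Lie subalgebra of $K$.
\begin{enumerate}
\item[a)] We have $K\cap BT=T$.
\item[b)] Let $e\in K\setminus T$, let $q>1$ be an integer, and let $b\in e^q+K$. Then $b\notin BT$. If moreover $[b,T]\subseteq T$, then $K\cap(BT+Bb)=T$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose an ordered basis of $K$ which ends with a basis $\mathcal T$ of $T$. Then $BT$ is spanned by the PBW monomials involving $\mathcal T$, which proves (a).

For (b), take the basis to consist of a set $\mathcal C$, followed by $e$, followed by $\mathcal T$. The monomial $e^q$ occurs in $b$, so $b\notin BT$. The symbol of $b$ for the PBW filtration is $e^q$. Hence $B$ has a basis consisting of the products
$$c\,e^i\,b^j\,\tau\qquad(0\leq i<q,\ j\geq 0),$$
where $c$ and $\tau$ are ordered monomials in $\mathcal C$ and $\mathcal T$ respectively. Let $I$ be the span of those products in which $j>0$ or $\tau\neq1$. Clearly $BT\subseteq I$. If $[b,T]\subseteq T$ then $\tau b\in b\tau+U(T)T$, and so $Bb\subseteq I$ as well. Finally, since $q>1$, each element of $\mathcal C\cup\{e\}\cup\mathcal T$ is a member of our basis of $B$, and only those of $\mathcal T$ lie in $I$. Thus $K\cap I=T$.
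\end{proof}

The next proposition is the heart of the proof. Informally, the terms $y_j^{p^j}$ can only be removed from $x+t_m$ one at a time, and each removal ties up a separate generator.

\begin{Proposition}\label{reduce}
Let $S\not\subseteq K$ be a subalgebra of $L_m$ generated by $d$ elements. Then one of the following holds:
\begin{enumerate}
\item[a)] $S$ is a free Lie algebra, and the associative subalgebra of $A$ generated by $S$ does not contain $x$;
\item[b)] $S$ has a generating set of at most $d$ elements which includes $x+t_m,\ y_1,\dots,y_m$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Call $(n;u;a_1,\dots,a_r)$ \emph{admissible} if $0\leq n\leq m$, $r<d$, the elements $u,a_1,\dots,a_r$ lie in $K$, and
\begin{itemize}
\item $S$ is generated by $x+t_m+u$ and $a_1,\dots,a_r$;
\item the list $a_1,\dots,a_r$ begins with $y_{n+1},\dots,y_m$.
\end{itemize}
Admissible data with $n=m$ exist, because $K$ has codimension one in $L_m$. Write $h=t_n+u$. Choose admissible data with $n$ least and, subject to this, with $r+\deg h+\sum_i\deg a_i$ least. Then every $a_i$ is non-zero. Moreover
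\begin{equation}\label{notspan}
\text{if $n\geq 1$, then $y_n$ is not in the span of $a_1,\dots,a_r$.}
\end{equation}
Indeed, otherwise we could exchange one of the $a_i$ with $i>m-n$ for $y_n$ and reorder, which would decrease $n$.

If $h=0$ then $t_n\in K$. By the PBW theorem $n=0$, so $u=0$ and (b) holds. Assume from now on that $h\neq0$. Then $h$ has positive degree, so $(x+h)^+=h^+$. If $n\geq1$, the component of $h$ in degree $p^n$ lies in $y_n^{p^n}+K$ and is therefore non-zero. Consequently
\begin{equation}\label{top}
\text{either }h^+\in K,\qquad\text{or }n\geq1\text{ and }h^+\in y_n^{p^n}+K.
\end{equation}

Arrange $h^+,a_1^+,\dots,a_r^+$ in order of non-decreasing degree, starting with $y_{n+1},\dots,y_m$ and placing $h^+$ after all the $a_i^+$ of the same degree. We claim that no term of this sequence lies in the left ideal of $B$ generated by its predecessors.

Suppose that a term $b$ does. Let $T$ be the span of all Lie monomials in the predecessors of $b$, leaving out the monomial which consists of the single letter $h^+$. By Lemma~\ref{brackets}, $T$ is a graded subalgebra of $K$. If $h^+$ precedes $b$ then $[h^+,T]\subseteq T$. The degree one component of $T$ is spanned by elements $a_i^+$ of degree one, and for these $a_i^+=a_i$. So \eqref{notspan} shows that $y_n\notin T$ if $n\geq1$.

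\smallskip
\emph{Case 1: $b=h^+$.} Here $h^+\in BT$. Lemma~\ref{pbw}(b) excludes the second alternative of \eqref{top}, and Lemma~\ref{pbw}(a) then gives $h^+\in T$. Thus $h^+=Q(a_1^+,\dots,a_r^+)$ for a Lie polynomial $Q$ which is homogeneous when the variables are weighted by the degrees of the $a_i$. Replacing $u$ by $u-Q(a_1,\dots,a_r)$ gives admissible data with smaller $\deg h$, a contradiction.

\smallskip
\emph{Case 2: $b=a_i^+$.} Distinct free generators of $B$ are left linearly independent, so $i>m-n$. We first check that $b\in T$.
\begin{itemize}
\item If $h^+$ does not precede $b$, this is Lemma~\ref{pbw}(a).
\item If $h^+$ precedes $b$ and lies in $K$, then Lemma~\ref{pbw}(a) gives $b\in T+\kk h^+$. Since $\deg h^+<\deg b$ and $T$ is graded, $b\in T$.
\item If $h^+$ precedes $b$ and lies in $y_n^{p^n}+K$ with $n\geq1$, it is Lemma~\ref{pbw}(b) with $e=y_n$.
\end{itemize}
So $b$ is a linear combination of Lie monomials of degree $\deg b$ in its predecessors, none of which is the single letter $h^+$. In this expression substitute $x+h$ for $h^+$ and $a_j$ for $a_j^+$, and call the result $a$. Then $a^+=a_i^+$.

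Let $S_0$ be the Lie algebra generated by $x+t_m+u$ and the $a_j$ with $j\neq i$. It contains $y_{n+1},\dots,y_m$, so $S_0\cap K$ is stable under
$$\ad(x+h)=\ad(x+t_m+u)-\sum_{j=n+1}^m(\ad y_j)^{p^j}.$$
By induction on length, every Lie monomial in $x+h$ and the $a_j$ with $j\neq i$, other than $x+h$ itself, lies in $S_0\cap K$. Hence $a\in S_0\cap K$. Replacing $a_i$ by $a_i-a$ therefore gives admissible data with smaller $\deg a_i$, again a contradiction.

\smallskip
This proves the claim. By Lemma~\ref{weak}, the top components of $x+h,a_1,\dots,a_r$ freely generate a free associative algebra. So any non-constant polynomial in $x+h,a_1,\dots,a_r$ takes a value of positive degree. Hence these elements freely generate a free associative algebra $C$, and $x\notin C$.

Finally,
$$x+t_m+u=(x+h)+\sum_{j=n+1}^m y_j^{p^j},$$
and $y_{n+1},\dots,y_m$ are among the $a_i$. So $x+t_m+u,\ a_1,\dots,a_r$ is also a free basis of $C$. The Lie algebra $S$ generated by this basis is free and is contained in $C$, so (a) holds.
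\end{proof}

\section{Proofs of the theorems}

Proposition~\ref{shift} identifies $U(F_\theta)$ with $A$. Under this identification the augmentation ideal is the free left module $Ax\oplus Ay$, since this ideal contains $F_\theta$ and has codimension one. Hence every $F_\theta$ has cohomological dimension at most one.

The largest commutative quotient of $A$ is $\kk[x,y]$, so $F_\theta/[F_\theta,F_\theta]$ is two dimensional. In particular $H^1(F_\theta,\kk)\neq0$, and the cohomological dimension is exactly one. It also follows that if $F_\theta$ is free, then it has rank two.

\begin{proof}[Proof of Theorem A]
Part (i) follows from Lemma~\ref{presentation} and the remarks above.

For (ii), the presentation \eqref{pres} has $m+2$ generators. Suppose that $m+1$ elements generate $L_m$, and apply Proposition~\ref{reduce} to $S=L_m$. Alternative (a) is impossible, because $L_m$ generates $A$. So $L_m$ is generated by $x+t_m,y_1,\dots,y_m$. All of these are killed by the homomorphism $A\to\kk[y]$ with $x\mapsto0$ and $y\mapsto y$, whereas $y\in L_m$ is not. This contradiction shows that $L_m$ needs $m+2\geq3$ generators. It is therefore not free of rank two, and so not free.

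For (iii), let $S$ be generated by at most $m$ elements. If $S\subseteq K$, then $S$ is free by the Shirshov--Witt theorem that subalgebras of a free Lie algebra over a field are free \cite{Sh, Wi}. Otherwise Proposition~\ref{reduce} applies. Alternative (b) requires at least $m+1$ generators, so (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use the theorem of Czerniakiewicz and Makar-Limanov \cite{Cz, ML}, see also \cite[Ch.~6]{Co}: over any field, the natural homomorphism $\Aut\kk\langle x,y\rangle\to\Aut\kk[x,y]$ is bijective.

Let $\pi:A\to\kk[x,y]$ be the quotient map. It kills $\overline{F'}$, so $\pi(F_\theta)=V$ for every $\theta$. An isomorphism $F_\theta\to F_\eta$ extends to an automorphism of $A$, and the induced automorphism of $\kk[x,y]$ preserves $V$. By the theorem just quoted, the automorphism of $A$ is itself an element $g\in\GL(V)$. Thus $F_\theta\cong F_\eta$ if and only if $g(F_\theta)=F_\eta$ for some $g\in\GL(V)$. Now
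$$g(F_\theta)=F'\oplus\{gv+g\theta(v)\mid v\in V\},$$
and the elements of $F_\eta$ with image $gv$ under $\pi$ form the coset $gv+\eta(gv)+F'$. This gives the stated criterion. Part (i) is the case $\eta=0$, for which $F_\eta=F$.

For (ii), Lemma~\ref{presentation} identifies the algebra attached to $\phi$ with $F_\theta$, where $\theta(x)=\phi(y_1)$ and $\theta(y)=0$. The powers $y_1^{p^j}$ with $j\geq1$ are linearly independent modulo $F'$, by the PBW theorem. So $F_\theta$ is not free, by (i).

Suppose that $\phi=\sum_jc_jT^{p^j}$ and $\phi'=\sum_jc'_jT^{p^j}$ give isomorphic algebras, and let $g$ satisfy the criterion. Put $\delta=\det g$, so that $gy_1=\delta y_1$, and let $\alpha$ be the coefficient of $x$ in $gx$. Taking $v=x$ gives $c_j\delta^{p^j}=\alpha c_j'$ for all $j\geq1$. The cases $j=1,2$ give $\alpha=\delta^p=\delta^{p^2}$. Hence $\delta^p=\delta$, so $\delta^{p^j}=\alpha\neq0$ for all $j$, and $\phi=\phi'$.
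\end{proof}

\begin{Remark}
Over $\mathbb F_2$ the example \eqref{small} can be checked independently by counting. Let $\mathfrak g$ be $\mathbb F_2^3$ with the cross product. A homomorphism $L_1\to\mathfrak g$ is a triple $(s,y,z)$ of vectors with
$$s\times y=z+(z\cdot y)z+(z\cdot z)y.$$
There are $8$ solutions with $y=0$. For $y\neq0$, there are two values of $s$ if the right hand side is orthogonal to $y$, and none otherwise. This orthogonality means $(z\cdot z)(y\cdot y)=0$. The three non-zero $y$ with $y\cdot y=0$ therefore contribute $48$ solutions, and the other four contribute $32$. The total is $88$, whereas a Lie algebra with two generators has at most $64$ homomorphisms to $\mathfrak g$.
\end{Remark}

\end{document}
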